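\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newcommand{\pp}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\Ker}{\mathrm{Ker}\,}
\newcommand{\Image}{\mathrm{Im}\,}
\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Pf}{\mathrm{Pf}}
\newcommand{\val}{\mathrm{val}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Irreducibility of moduli of symplectic sheaves]{Irreducibility of moduli of symplectic sheaves\\ over a singular curve}
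\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C$ be a reduced connected projective curve of arithmetic genus $g$ with planar singularities. We prove that every symplectic torsion-free sheaf of rank $2n$ on $C$ is a limit of symplectic bundles. The stack of such sheaves is irreducible of dimension $n(2n+1)(g-1)$, and its boundary has codimension at least two. In every rank, the density of bundles fails for orthogonal sheaves, and also for symplectic sheaves on certain curves of embedding dimension three.
\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a reduced connected projective curve of arithmetic genus $g$ over an algebraically closed field $k$, and fix a line bundle $L$ on $C$. A torsion-free sheaf $E$ is \textsl{symplectic} if it is equipped with an alternating form $\omega\colon\wedge^2E\to L$ inducing an isomorphism $E\to\sHom(E,L)$. Symmetric forms give \textsl{orthogonal} sheaves in the same way. The curve has \textsl{planar singularities} if all its Zariski tangent spaces have dimension at most two.

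On a singular curve, vector bundles degenerate to sheaves which are not locally free. The first question about a moduli problem that admits such sheaves is whether they all arise from bundles. In the absence of a form, this was answered by Altman, Iarrobino and Kleiman \cite{AIK} and Rego \cite{R1} in rank one, and by Rego in general.

\begin{theorem}[\cite{R2}]\label{Rego}
If $C$ is integral with planar singularities, then every torsion-free sheaf on $C$ is a limit of vector bundles.
\end{theorem}

Symplectic and orthogonal sheaves on nodal curves were studied by Faltings \cite{Fa}. He described the singularities of their moduli stacks and obtained flat degenerations of the moduli of symplectic and orthogonal bundles; see also \cite[\S13.3]{Ba}. His analysis rests on the classification of torsion-free modules over a node. For a general planar singularity no such classification is available, and as far as we know the analogue of Theorem \ref{Rego} has remained open. It does not follow from Theorem \ref{Rego}, since a smoothing of $E$ need not carry the form.

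Here we prove the symplectic analogue for all planar singularities, in all ranks and characteristics (Theorem \ref{main}): \emph{every symplectic sheaf of rank $2n$ is a limit of symplectic bundles, and the moduli stack is irreducible of dimension $n(2n+1)(g-1)$.} We also bound the codimension of the sheaves needing a given number of generators. As an application, the linear Pfaffian representations of $h^n$ with corank $2n$ along an integral plane curve $h=0$ form an irreducible variety (Corollary \ref{pfaffian}). In Theorem \ref{failure} we show that, in every rank, the density statement is false for orthogonal sheaves, and false for complete intersection singularities in three-space.

The difficulty is to exclude small components consisting of sheaves which are not locally free. In the compactified Jacobian this can be done by counting equations. For symplectic sheaves with $n\ge2$ the natural equations are too numerous, as we explain in \S\ref{irred}.

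Our method avoids deformation theory at the boundary. We project $C$ to $\pp^1$ and add to $E$ a flag at a moving point of $\pp^1$. Any sheaf can then be joined to a bundle by a chain of projective lines, each of which changes one step of the flag or performs a Hecke modification. The key observation is that the local dimension of the stack of flagged sheaves is constant along each line. The use of such lines to compare dimensions is due to Spaltenstein \cite{Sp} for Springer fibers, and to Kazhdan and Lusztig \cite[\S4]{KL} for affine Springer fibers. Flags at a moving point appear in Yun's global Springer theory \cite{Yu}. What is new is that the two ideas together give a lower bound on the dimension of every component, with no complete intersection property. Theorem \ref{Rego} is not used.

Our arguments concern the underlying topological space of the stack, and do not decide whether it is reduced.

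\subsection*{Notation}
A sheaf has rank $r$ if it has rank $r$ on every component of $C$. Schemes and stacks are locally of finite type over $k$, and points are $k$-points. We write $\dim_\xi X$ for the dimension of $X$ at $\xi$; for a stack this is computed on a smooth chart, subtracting the relative dimension. Except in \S\ref{limits}, the curve $C$ has planar singularities. We fix $n\ge1$ and put $D=n(2n+1)(g-1)$.

\section{Stacks of symplectic sheaves}

This section introduces the moduli stack and translates its objects into linear algebra over an open subset of the line.

A family of symplectic sheaves over a scheme $T$ is a $T$-flat coherent sheaf $E$ on $C\times T$, with a map $\wedge^2E\to L_T$, whose fibers are symplectic sheaves. Let $\cM$ be the stack of families of rank $2n$. Maps $\wedge^2E\to L_T$ are parameterized by a linear scheme over the stack of coherent sheaves. As $C$ is Gorenstein, torsion-free sheaves satisfy $\mathcal{E}xt^1(E_t,L)=0$. So $\sHom(E,L_T)$ is flat and commutes with base change \cite[Theorem 1.10]{AK}, and nondegeneracy is an open condition. Hence $\cM$ is algebraic. We write $\cM^\circ$ for the open substack of symplectic bundles.

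\begin{lemma}\label{bundles}
The stack $\cM^\circ$ is smooth and irreducible of dimension $D$.
\end{lemma}

\begin{proof}
It contains $(\cO_C\oplus L)^{\oplus n}$. The adjoint bundle of a symplectic bundle $E$ has rank $n(2n+1)$ and trivial determinant, and its $H^2$ vanishes. Thus $\cM^\circ$ is smooth of dimension $-\chi(\mathrm{ad}\,E)=D$.

For connectedness, let $E$ and $E'$ be symplectic bundles. Choosing symplectic bases, we identify them over a dense open set containing the singular points. At each of the finitely many remaining points $p$ we have $E'_p=h_pE_p$, where $h_p$ is a symplectic matrix over the fraction field of $\cO_{C,p}$. Write $h_p$ as a product of transvections $v\mapsto v+a\,\omega(v,w)w$, and replace each coefficient $a$ by $sa$. The lattices $h_p(s)E_p$ define a family over the $s$-line joining $E$ to $E'$.
\end{proof}

Let $x$ be the coordinate on $\mathbb A^1\subset\pp^1$. The next lemma is where planarity enters.

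\begin{lemma}\label{projection}
There are a finite flat map $\pi\colon C\to\pp^1$ and an open neighborhood $U=\Spec A$ of $0$ in $\mathbb A^1$ such that:
\begin{enumerate}
\item[(a)] all singular points of $C$ lie over $0$;
\item[(b)] $\pi^{-1}(U)=\Spec B$, where $B=A[y]/(f)$ and $f$ is monic;
\item[(c)] $L$ is trivial on $\pi^{-1}(U)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a section $s_0$ of a sufficiently ample line bundle which is nonzero on every component, and whose germ at each singular point $p$ lies in $\mathfrak m_p\setminus\mathfrak m_p^2$. Choose a section $s_1$ not vanishing at any zero of $s_0$. Then $x=s_0/s_1$ defines a finite flat map satisfying (a). By planarity, each local ring of the fiber $\pi^{-1}(0)$ has embedding dimension at most one. Since $k$ is infinite, the coordinate ring of this fiber is generated by one element. Nakayama's lemma gives (b) for small $U$. A line bundle on a semilocal scheme is trivial, so (c) holds after shrinking $U$.
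\end{proof}

We fix these data and a trivialization as in (c), and put $m=\deg f$ and $N=mn$. Let $\tau\colon B\to A$ be the coefficient of $y^{m-1}$. The map $b\mapsto\tau(b\,\cdot)$ is an isomorphism $B\to\Hom_A(B,A)$.

An endomorphism $y$ of a module with an alternating form $\langle\,,\rangle$ will be called \textsl{self-adjoint} if $\langle yw,w\rangle=0$ for all $w$. This implies $\langle yv,w\rangle=\langle v,yw\rangle$, and is equivalent to it if $2$ is invertible. It also implies $\langle y^iw,w\rangle=0$ for all $i\ge0$.

\begin{lemma}\label{dictionary}
Setting $W=\pi_*E$ and $\langle\,,\rangle=\tau\circ\omega$ identifies families of symplectic sheaves on $\pi^{-1}(U)\times T$ with symplectic bundles $W$ on $U\times T$ carrying a self-adjoint endomorphism $y$ such that $f(y)=0$. If $E$ has rank $2n$, then $W$ has rank $2N$.
\end{lemma}

\begin{proof}
By the fiberwise criterion for flatness, $E$ is $T$-flat with torsion-free fibers if and only if $W$ is locally free. Composition with $\tau$ identifies the $B$-linear dual of $E$ with the $A$-linear dual of $W$, compatibly with base change. Thus $\omega$ is recovered from $\tau(b\,\omega(v,w))=\langle bv,w\rangle$, and one form is nondegenerate exactly when the other is. Finally, $\omega$ is alternating if and only if $\langle bw,w\rangle=0$ for all $b$ and $w$. This holds if and only if $\langle\,,\rangle$ is alternating and $y$ is self-adjoint.
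\end{proof}

For rank two bundles on a smooth spectral curve, this is the correspondence of Hitchin and Schaposnik \cite[\S3]{HS}.

\section{Invariant flags and lattices}

We collect three lemmas on self-adjoint operators. None of them involves the curve.

\subsection{Invariant flags}

Let $y$ be a self-adjoint endomorphism of a symplectic $k$-vector space $V$ of dimension $2N$. Let $\cB(V,y)$ be the projective variety of $y$-invariant isotropic flags $V_1\subset\cdots\subset V_N$ with $\dim V_i=i$. Write $2c_j(\lambda)$ for the number of Jordan blocks of $y$ with eigenvalue $\lambda$ and size at least $j$. For nilpotent $y$, the following is a case of the dimension formula for exotic Springer fibers \cite{NRS}.

\begin{lemma}\label{springer}
The $c_j(\lambda)$ are integers, and $\cB(V,y)$ is nonempty of dimension $\sum_{\lambda,j}c_j(\lambda)^2$.
\end{lemma}

\begin{proof}
We use induction on $N$. For an eigenvalue $\lambda$, put $\theta=y-\lambda$ and $K_j=\Ker\theta\cap\Image\theta^{j-1}$, so that $\dim K_j=2c_j(\lambda)$. Every invariant line $\ell$ is spanned by some $v\in K_j\setminus K_{j+1}$, for a unique pair $(\lambda,j)$. Write $v=\theta^{j-1}e$. Since $v\notin\Image\theta^j=(\Ker\theta^j)^\perp$, there is $e'\in\Ker\theta^j$ with $\langle v,e'\rangle\ne0$.

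The subspaces $H_1=k[\theta]e$ and $H_2=k[\theta]e'$ are isotropic. They are perfectly paired, because $\langle\theta^ae,\theta^be'\rangle$ vanishes for $a+b\ge j$ and is nonzero for $a+b=j-1$. So $H=H_1\oplus H_2$ is an invariant symplectic subspace with two Jordan blocks of size $j$, and $V=H\oplus H^\perp$. Induction applied to $H^\perp$ gives the integrality.

As $\ell^\perp\cap H=H_1\oplus\theta H_2$, passing from $V$ to $\ell^\perp/\ell$ replaces these two blocks by two of size $j-1$. This lowers $c_j(\lambda)$ by one and leaves the other numbers unchanged. By induction, the flags with $V_1=\ell$ form a nonempty variety of dimension
\[ \sum_{\mu,i}c_i(\mu)^2-(2c_j(\lambda)-1). \]
The lines $\ell$ of type $(\lambda,j)$ form an open subset of $\pp K_j$, which has dimension $2c_j(\lambda)-1$. The formula follows.
\end{proof}

\subsection{Invariant chains of lattices}

Let $O=k[[x]]$ and $K=k((x))$. Consider a symplectic $K$-vector space of dimension $2N$, and write $\Lambda^*$ for the dual of an $O$-lattice $\Lambda$ in it. A \textsl{chamber} is a chain of lattices
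\[ \Lambda_0\subset\Lambda_1\subset\cdots\subset\Lambda_N,\qquad \dim_k\Lambda_i/\Lambda_{i-1}=1,\quad \Lambda_0^*=\Lambda_0,\quad \Lambda_N^*=x\Lambda_N . \]
Equivalently, it is a self-dual lattice $\Lambda_0$ together with the complete isotropic flag $V_i=x\Lambda_i/x\Lambda_0$ in $\Lambda_0/x\Lambda_0$. Two chambers are \textsl{$i$-adjacent} if they differ only in $\Lambda_i$.

We use one standard fact, the Iwahori--Bruhat decomposition for $\Sp_{2N}(K)$ (see \cite{BT} or \cite[Chapter 20]{Ga}). It says that for any two chambers there is a symplectic basis $e_{\pm1},\dots,e_{\pm N}$ in which all their lattices have the form $\bigoplus x^{a_j}Oe_j$.

\begin{lemma}\label{gallery}
Let $y$ be a self-adjoint $K$-linear endomorphism. Any two $y$-invariant chambers are joined by a finite sequence of $y$-invariant chambers, each adjacent to the next.
\end{lemma}

\begin{proof}
Choose a basis as above. For $t\in\mathbb R^N$ and $c\in\mathbb R$, set $t_{-j}=-t_j$ and
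\[ \Lambda(t,c)=\bigoplus_j x^{\lfloor t_j+c\rfloor}Oe_j . \]
The \textsl{walls} are the hyperplanes on which some $t_i-t_j$ with $i\ne j$ takes a given integer value. Suppose $t$ lies on no wall. Then the distances from $t_1,\dots,t_N$ to $\mathbb Z$ are distinct and lie in $(0,\frac12)$. As $c$ decreases from $\frac12$ to $0$, the lattice $\Lambda(t,c)$ jumps at these $N$ values and runs through a chamber. Every chamber which is diagonal in our basis arises in this way. When $t$ crosses a wall at a general point, exactly one of the $N+1$ intervals between the jumps collapses, so the chamber is replaced by an adjacent one.

Write $ye_j=\sum_iy_{ij}e_i$. If $y$ preserves the chamber of $t$, then it preserves the duals of its lattices and their multiples by powers of $x$, and hence every $\Lambda(t,c)$. Taking $c=-t_i$, we get
\begin{equation}\label{convex}
\val(y_{ij})\ge t_i-t_j\qquad\text{for all }i,j.
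\end{equation}
Conversely, (\ref{convex}) implies that $y$ preserves every $\Lambda(t,c)$. Now (\ref{convex}) defines a convex set. Choose general points representing the two given chambers. The segment between them satisfies (\ref{convex}) and crosses the walls one at a time, which gives the required sequence.
\end{proof}

\subsection{Invariant lines in rank two}

The last lemma rests on the fact that invariance of a line in a plane is a single equation.

\begin{lemma}\label{line}
Let $Q$ be a vector bundle of rank two on an algebraic stack $Y$, with an endomorphism $y$. Let $X\subset\pp Q$ be the locus of $y$-invariant lines. If two points $\xi,\xi'$ of $X$ have the same image in $Y$, then $\dim_\xi X=\dim_{\xi'}X$.
\end{lemma}

\begin{proof}
Passing to a smooth chart, we may assume that $Y$ is a scheme. Let $Y_1,\dots,Y_s$ be its irreducible components through the common image, and let $X_\alpha$ be the preimage of $Y_\alpha$ in $X$. Then $X_\alpha$ is the zero locus, in the irreducible variety $\pp Q|_{Y_\alpha}$, of the map of line bundles $\cO(-1)\to Q/\cO(-1)$ induced by $y$. So $X_\alpha$ has pure dimension, equal to $\dim Y_\alpha$ or $\dim Y_\alpha+1$. Each $X_\alpha$ contains both points, and their union is a neighborhood of both. Hence both local dimensions equal $\max_\alpha\dim X_\alpha$.
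\end{proof}

\section{Irreducibility of the stack of symplectic sheaves}\label{irred}

For a symplectic sheaf $E$ of rank $2n$ and a point $p\in C$, define $a_p(E)$ by
\[ \dim_k E\otimes k(p)=2n+2a_p(E). \]
Then $a_p(E)\ge0$, with equality exactly when $E$ is free at $p$. We shall see that $a_p(E)$ is an integer. Our main result is the following.

\begin{theorem}\label{main}
Let $C$ be a reduced connected projective curve with planar singularities over an algebraically closed field, and let $L$ be a line bundle on $C$.
\begin{enumerate}
\item[(a)] Symplectic bundles are dense in the stack $\cM$ of $L$-valued symplectic sheaves of rank $2n$. In particular, $\cM$ is irreducible of dimension $n(2n+1)(g-1)$.
\item[(b)] For each integer $c$, the locus where $\sum_pa_p(E)(a_p(E)+1)\ge c$ has codimension at least $c$. In particular, $\cM\setminus\cM^\circ$ has codimension at least two.
\end{enumerate}
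\end{theorem}

To see why counting equations does not suffice, consider Lemma \ref{dictionary} over a point of $U$ where $f$ has distinct roots. The self-adjoint operators which satisfy $f(y)=0$ and have eigenspaces of dimension $2n$ form an orbit $\Sp_{2N}/(\Sp_{2n})^m$. It has codimension $mn(2n-1)$ among all self-adjoint operators. Prescribing the Pfaffian characteristic polynomial imposes $mn$ equations, and these numbers agree only for $n=1$. For $n\ge2$ one needs the matrix equation $f(y)=0$, whose $N(2N-1)$ entries are far too many when $m>1$. We shall use only the single equation of Lemma \ref{line}.

\subsection{Flags at a moving point}

\begin{definition}
Let $\cF$ be the stack of triples $(E,u,V_\bullet)$, where $E\in\cM$ and $u\in U$, and $V_\bullet$ is a complete $y$-invariant isotropic flag in the fiber $W|_u$ of $W=\pi_*E$. Let $\cF_0\subset\cF$ be the closed substack where $u=0$.
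\end{definition}

The forgetful map $\rho\colon\cF\to\cM\times U$ is projective, with fibers $\cB(W|_u,y)$. It is surjective by Lemma \ref{springer}. Put $d=mn^2$.

\begin{prop}\label{fibers}
The numbers $a_p(E)$ are integers, and
\[ \dim\rho^{-1}(E,u)\ \ge\ d+\sum_{\pi(p)=u}a_p(E)(a_p(E)+1). \]
If $E$ is locally free along $\pi^{-1}(u)$, in particular if $u\ne0$, then $\dim\rho^{-1}(E,u)=d$.
\end{prop}

\begin{proof}
Write $B/(x-u)=\prod_pk[y]/(y-\lambda_p)^{m_p}$, where $p$ runs over $\pi^{-1}(u)$. The generalized $\lambda_p$-eigenspace of $W|_u$ is $E_p/(x-u)E_p$. Its length is $2nm_p$, because $E_p$ is torsion-free and contains a free module of rank $2n$ with finite colength. Its Jordan blocks have size at most $m_p$, and their number is $\dim E\otimes k(p)$. Therefore
\[ \sum_{j=1}^{m_p}c_j(\lambda_p)=nm_p,\qquad c_1(\lambda_p)=n+a_p(E). \]
In particular $a_p(E)$ is an integer. Since $\sum m_p=m$, Lemma \ref{springer} gives
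\[ \dim\rho^{-1}(E,u)=mn^2+\sum_p\sum_{j=1}^{m_p}(c_j(\lambda_p)-n)^2 . \]
If $E$ is free at $p$, the inner sum vanishes. In general its first term is $a_p(E)^2$. The integers $c_j(\lambda_p)-n$ with $2\le j\le m_p$ add up to $-a_p(E)$, so their squares add up to at least $a_p(E)$.
\end{proof}

Call two symplectic sheaves \textsl{modifications} of each other if they are isomorphic, with their forms, over $C\setminus\pi^{-1}(0)$. Write $W_K=W\otimes_AK$. By Lemma \ref{dictionary}, replacing the completed stalk of $W$ at $0$ by any self-dual $y$-invariant lattice in $W_K$ defines a modification of $E$. Thus every $y$-invariant chamber in $W_K$ defines a point of $\cF_0$.

\begin{lemma}\label{modify}
Every $E\in\cM$ has a locally free modification.
\end{lemma}

\begin{proof}
The space $W_K$ is a free module of rank $2n$ over the Artinian ring $B\otimes_AK$, and $\omega$ is a symplectic form on it. The span of a symplectic basis over $B\otimes_AO$ is a self-dual $y$-invariant lattice. The resulting modification is free over $\pi^{-1}(0)$, and $C$ is smooth elsewhere.
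\end{proof}

The heart of the argument is the next statement, which is proved in \S\ref{keyproof}.

\begin{prop}\label{key}
Let $\xi=(E,0,V_\bullet)$ and $\xi'=(E',0,V'_\bullet)$ be points of $\cF_0$ such that $E'$ is a modification of $E$. Then
\[ \dim_\xi\cF=\dim_{\xi'}\cF\qquad\text{and}\qquad\dim_\xi\cF_0=\dim_{\xi'}\cF_0 . \]
\end{prop}

\subsection{Proof of Theorem \ref{main}}

We first claim that every point $\xi$ of $\cF_0$ satisfies
\begin{equation}\label{bounds}
\dim_\xi\cF_0\le D+d\qquad\text{and}\qquad\dim_\xi\cF\ge D+d+1 .
\end{equation}
Let $E'$ be a locally free modification of the sheaf underlying $\xi$. By Lemma \ref{bundles}, the stack $\cM^\circ\times U$ is irreducible of dimension $D+1$. By Proposition \ref{fibers}, all fibers of $\rho$ over it have dimension $d$. So $\rho^{-1}(\cM^\circ\times U)$ has an irreducible component of dimension $D+d+1$ dominating $\cM^\circ\times U$. As $\rho$ is proper, this component contains a point $\xi'$ over $(E',0)$. Then $\dim_{\xi'}\cF\ge D+d+1$. Also $\dim_{\xi'}\cF_0\le D+d$, because $\rho^{-1}(\cM^\circ\times\{0\})$ is open in $\cF_0$ and has dimension $D+d$. Proposition \ref{key} transfers both inequalities to $\xi$, proving the claim.

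Let $Z_c\subset\cM$ be the closed locus in (b). The fibers of $\cF_0\to\cM$ over $Z_c$ have dimension at least $d+c$, by Proposition \ref{fibers}. So the first inequality in (\ref{bounds}) gives
\begin{equation}\label{codim}
\dim Z_c\le D-c .
\end{equation}

Now suppose that the open substack $\Omega=\cM\setminus\overline{\cM^\circ}$ is nonempty. It lies in $Z_2$, so $\dim\Omega\le D-2$. Consider the open substack $\rho^{-1}(\Omega\times U)$ of $\cF$. Its part over $U\setminus\{0\}$ has dimension at most $(D-2)+1+d$, by Proposition \ref{fibers}. Its part over $0$ is nonempty, and has dimension at most $D+d$ by (\ref{bounds}). Hence $\dim_\xi\cF\le D+d$ at a point $\xi$ of $\cF_0$, which contradicts the second inequality in (\ref{bounds}).

Therefore $\cM^\circ$ is dense. Part (a) follows from Lemma \ref{bundles}, and part (b) from (\ref{codim}). \qed

\medskip

One consequence is that no extra components appear when a smooth curve acquires planar singularities.

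\begin{cor}
Let $\mathcal C\to T$ be a flat projective family of reduced connected curves with planar singularities over an irreducible variety, and let $\mathcal L$ be a line bundle on $\mathcal C$. Then the relative stack of $\mathcal L$-valued symplectic sheaves of rank $2n$ is irreducible. If the general curve is smooth, then every symplectic sheaf of rank $2n$ on a singular fiber is a limit of symplectic bundles on smooth fibers.
\end{cor}

\begin{proof}
The locally free locus is smooth over $T$, since obstructions vanish. Its fibers are irreducible by Lemma \ref{bundles}, so it is irreducible. By Theorem \ref{main} it is dense in every fiber.
\end{proof}

The theorem can also be stated in terms of matrices. For the general relation between self-dual sheaves and Pfaffians, see \cite{Be}.

\begin{cor}\label{pfaffian}
Let $h$ be an irreducible ternary form of degree $m$, defining $C\subset\pp^2$. Consider the alternating $2mn\times2mn$ matrices $\varphi$ of linear forms such that $\Pf(\varphi)=h^n$ and $\varphi$ has corank $2n$ at the generic point of $C$. They form an irreducible variety of dimension
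\[ 4m^2n^2-1+\tfrac12n(2n+1)m(m-3), \]
whose general member has corank $2n$ at every point of $C$.
\end{cor}

\begin{proof}
Choose coordinates such that $h$ is monic in $x_2$. The coefficient $J$ of $x_2$ in $\varphi$ has Pfaffian $1$. The group $\SL_{2N}$ acts transitively on such $J$, with stabilizer $\Sp_{2N}$. Fix $J$ and write $\varphi=J(x_2-Y)$ with $Y=x_0Y_0+x_1Y_1$. The conditions on $\varphi$ say that $Y_0$ and $Y_1$ are self-adjoint and $h(x_0,x_1,Y)=0$.

Let $\pi\colon C\to\pp^1$ be the projection to $(x_0:x_1)$, and take $L=\cO_C(m-1)$. The dual of $\pi_*\cO_C$ is $\pi_*L$. As in Lemma \ref{dictionary}, the pairs $(Y_0,Y_1)$ correspond to sheaves $E\in\cM$ with a symplectic trivialization of $\pi_*E$. So they form an $\Sp_{2N}$-torsor over the open substack where $\pi_*E$ is trivial. This substack contains $(R\oplus R^{-1}L)^{\oplus n}$, where $R(-1)$ is a general line bundle of degree $g-1$. By Theorem \ref{main}, our variety is irreducible of dimension $D+\dim\SL_{2N}$. Finally, the corank of $\varphi$ at $p$ is $\dim E\otimes k(p)$.
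\end{proof}

\subsection{Proof of Proposition \ref{key}}\label{keyproof}

An isomorphism between $E$ and $E'$ away from $\pi^{-1}(0)$ identifies $\xi$ and $\xi'$ with two $y$-invariant chambers in $W_K$. Every $y$-invariant chamber defines a point of $\cF_0$. So by Lemma \ref{gallery}, we may assume that the two chambers are $i$-adjacent for some $i$.

\subsubsection{Changing the flag}

Suppose $1\le i\le N$. Then $E=E'$, and the flags differ only in $V_i$. Define $\cF^{(i)}$ in the same way as $\cF$, but with $V_i$ omitted from the flag. Put $V_0=0$ and $V_{N+1}=V_{N-1}^\perp$. Then $Q=V_{i+1}/V_{i-1}$ is a bundle of rank two on $\cF^{(i)}$, on which $y$ acts, and $\cF$ is the locus of invariant lines in $\pp Q$. The points $\xi$ and $\xi'$ have the same image in $\cF^{(i)}$. Apply Lemma \ref{line} to $\cF^{(i)}$, and then to its fiber over $u=0$. This gives the two equalities.

\subsubsection{Changing the sheaf}

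Suppose $i=0$. We construct a Hecke correspondence on the whole of $\cF$. Let $(E,u,V_\bullet)$ be a family over $T$. Let $\Gamma\subset U\times T$ be the graph of $u$, with equation $z=x-u$. Define subsheaves
\[ \Lambda_{-1}\subset W\subset\Lambda_1\subset\cdots\subset\Lambda_N\subset z^{-1}W \]
by $z\Lambda_j/zW=V_j$ for $j\ge1$ and $\Lambda_{-1}/zW=V_1^\perp$. They are all $y$-invariant.

Locally near $\Gamma$, choose an orthogonal decomposition $W=(\cO e\oplus\cO e')\oplus W''$, where $e$ lifts a generator of $V_1$ and $\langle e,e'\rangle=1$. With $v=z^{-1}e$ and $v'=e'$, we have
\begin{equation}\label{local}
\Lambda_1=\cO v\oplus\cO v'\oplus W'',\qquad\Lambda_{-1}=\cO zv\oplus\cO zv'\oplus W'',\qquad z\langle v,v'\rangle=1 .
\end{equation}
Thus $\Lambda_{-1}$ is the dual of $\Lambda_1$. Moreover $Q=\Lambda_1/\Lambda_{-1}$ is a bundle of rank two on $\Gamma\cong T$, on which $z\langle\,,\rangle$ induces a symplectic form. The operator induced by $y$ on $Q$ is self-adjoint, so it sends each line subbundle $\ell$ into $\ell^\perp=\ell$.

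Given a line subbundle $\ell\subset Q$, let $W^\ell\subset\Lambda_1$ be its preimage, which is therefore $y$-invariant. Locally, after changing $(v,v')$ by an element of $\SL_2(\cO_T)$, we may suppose that $\ell$ is spanned by $v'$. Then (\ref{local}) still holds, and $W^\ell=\cO zv\oplus\cO v'\oplus W''$. So $W^\ell$ is a symplectic bundle. It agrees with $W$ away from $\Gamma$, which is closed in $\pp^1\times T$. By Lemma \ref{dictionary} and gluing, it defines a family $E^\ell$ of symplectic sheaves of rank $2n$ on $C\times T$.

In the chain
\[ zW^\ell\subset z\Lambda_1\subset\cdots\subset z\Lambda_N\subset\Lambda_{-1}\subset W^\ell , \]
the successive quotients are $Q/\ell$, the $V_j/V_{j-1}$ for $j\ge2$, then $V_1^\perp/V_N$, and finally $\ell$. All are locally free on $\Gamma$. Also $\langle z\Lambda_N,z\Lambda_N\rangle\subset z\cO$. Hence $V_j^\ell=z\Lambda_j/zW^\ell$ is a complete invariant isotropic flag in $W^\ell|_\Gamma$, and $(E^\ell,u,V^\ell_\bullet)$ is again a $T$-point of $\cF$. It has the same $\Lambda_1,\dots,\Lambda_N$, and so the same $\Lambda_{-1}$ and $Q$.

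Let $p_1\colon\cH=\pp Q\to\cF$ be the resulting $\pp^1$-bundle. Exchanging $W$ and $W^\ell$, while keeping $u$ and the $\Lambda_j$, is an involution $\sigma$ of $\cH$. So $p_2=p_1\circ\sigma$ is also a $\pp^1$-bundle, and both projections commute with the map to $U$.

Two $0$-adjacent chambers have the same $\Lambda_1$, and their self-dual lattices are lines in $\Lambda_1/\Lambda_1^*$. Thus $\xi=p_1(\eta)$ and $\xi'=p_2(\eta)$ for some point $\eta$ of $\cH$, and
\[ \dim_\xi\cF+1=\dim_\eta\cH=\dim_{\xi'}\cF+1 . \]
Restricting $p_1$ and $p_2$ to $u=0$ gives the same equality for $\cF_0$. \qed

\section{Orthogonal sheaves and space curves}\label{limits}

The Hecke correspondence above uses that the form is alternating, and Lemma \ref{line} uses that there is only one operator $y$. We now show that Theorem \ref{main} fails without either property. In this section $k$ has characteristic zero and $L=\cO_C$. The stack of orthogonal sheaves is defined in the same way as $\cM$. For $G=\mathrm O_r$ or $\Sp_r$, the locally free locus is smooth of dimension $(g-1)\dim G$.

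\begin{theorem}\label{failure}\
\begin{enumerate}
\item[(a)] Let $r\ge1$, and let $q>r$ be even. There is an integral curve, whose only singularity is an ordinary planar point of multiplicity $2q$, on which the stack of orthogonal sheaves of rank $r$ has dimension at least
\[ \tfrac12r(r-1)(g-1)+\tfrac12rq(q-r). \]
\item[(b)] There is an integral curve, whose only singularity is a complete intersection of embedding dimension three, on which $\dim\cM\ge D+\frac{25}2n(9n-7)$ for every $n\ge1$.
\end{enumerate}
In both cases the locally free sheaves are not dense.
\end{theorem}

For $r=1$, part (a) reflects the known fact that a curve with a non-simple singularity has infinitely many theta characteristics \cite{Pi}.

\begin{proof}
We use one construction for both parts. Fix $l\in\{1,2\}$ and a set $I\subset k$ of $s$ elements. Take a smooth projective curve $\widetilde C$ of genus $\tilde g$, and a reduced divisor $\Delta$ on it whose points are indexed by $I^l$. Choose a rational function $x$ with simple zeros on $\Delta$. The completed semilocal ring along $\Delta$ is $S=\prod_{\gamma\in I^l}O$. Let $R\subset S$ be the $O$-algebra generated by the elements $y_i=(x\gamma_i)_\gamma$ for $1\le i\le l$.

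The ring $R$ is the complete intersection defined by $\prod_{a\in I}(y_i-ax)=0$ for $1\le i\le l$. The monomials $y^\alpha$ with $0\le\alpha_i<s$ form an $O$-basis of it. Putting $c=l(s-1)$, we find that $x^cS\subset R$ and $\delta:=\dim S/R=s^lc/2$. So $R$ is the completed local ring at the only singular point of an integral curve $C$, with normalization $\nu\colon\widetilde C\to C$ and $g=\tilde g+\delta$. The coefficient $\tau$ of the top monomial identifies $R$ with $\Hom_O(R,O)$. By Lagrange interpolation,
\begin{equation}\label{trace}
\tau(h)=x^{-c}\sum_\gamma\beta_\gamma h_\gamma\qquad\text{with }\beta_\gamma\in k^* .
\end{equation}

Fix $t$ with $0<t\le c$. Let $F$ be a bundle of rank $r$ on $\widetilde C$, with a nondegenerate symmetric or alternating form $\omega$ taking values in $\cO(-(c-t)\Delta)$. Let $\widehat F$ be its completion along $\Delta$. By (\ref{trace}), $b=x^t\tau\omega$ is a unimodular form on the $O$-module $\widehat F$. Let $Z$ be the variety of $R$-submodules $\Lambda\subset\widehat F$ which are self-dual lattices for $x^{-t}b$ and generate $\widehat F$ over $S$. These contain $x^t\widehat F$, so $Z$ is locally closed in a Grassmannian. Up to isomorphism it does not depend on $F$.

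Each $\Lambda\in Z$ defines a sheaf $E\subset\nu_*F$ with a nondegenerate $\cO_C$-valued form. We recover $F$ as $\nu^*E$ modulo torsion, so the pairs $(F,\Lambda)$ map to the stack of sheaves with zero-dimensional fibers. Provided some $F$ exists, the pairs form a stack of dimension $(\tilde g-1)\dim G+\dim Z$. Hence the dimension of the stack of sheaves exceeds that of the locally free locus by at least
\begin{equation}\label{excess}
\dim Z-\delta\dim G .
\end{equation}

(b) Take $l=2$, $s=5$, $t=1$ and $r=2n$. Then $\delta=100$, and $F=(\cO\oplus\cO(-7\Delta))^{\oplus n}$ is a possible choice. Every lattice between $x\widehat F$ and $\widehat F$ is an $R$-module. So $Z$ is the set of Lagrangian subspaces of the $50n$-dimensional space $\widehat F/x\widehat F$ which surject onto each of its $25$ summands. This is a nonempty open subset of the Lagrangian Grassmannian. Thus (\ref{excess}) equals
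\[ \tfrac12\cdot25n(25n+1)-100n(2n+1)=\tfrac{25}2n(9n-7). \]

(a) Take $l=1$, $s=2q$ and $t=q-1$, and write $y=y_1$. Then $\delta=q(2q-1)$ and $c-t=q$, so $F=\cO(-\frac q2\Delta)^{\oplus r}$ is a possible choice. Write $\widehat F=V[[x]]$ with $b$ constant. Here $V$ is the orthogonal sum of $r$-dimensional spaces $V_a$ for $a\in I$, and $y$ acts on $V_a[[x]]$ as $ax$.

Split $I$ into two sets of $q$ elements, and let $R_1,R_2$ be the rings constructed from them in the same way as $R$. Apply (\ref{trace}) to these two rings. For suitable orthogonal bases of the $V_a$, it shows that $\Lambda^\flat=R_1^{\oplus r}\oplus R_2^{\oplus r}$ is a point of $Z$. This lattice is graded with respect to $x$. So there is a hyperbolic basis $e_i$ of $V$ with $\Lambda^\flat=\bigoplus x^{w_i}Oe_i$, where each of $0,\dots,t$ occurs $2r$ times among the $w_i$, and the exponents of dual basis vectors add up to $t$.

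Write $a_+=\max(a,0)$. The orbit of $\Lambda^\flat$ under $\mathrm{SO}(V)(O)$ consists of self-dual lattices in $\widehat F$. Counting root spaces shows that it has dimension $\sum_{i<j}(w_i+w_j-t)_+$. \'Etale locally on the orbit, write its members as $\Lambda=h\Lambda^\flat$. By self-duality, $\Lambda$ is $y$-invariant if and only if $x^t$ divides
\[ b(y\,h\,x^{w_i}e_i,\ h\,x^{w_j}e_j)\qquad\text{for all }i\le j . \]
This element is always divisible by $x^{w_i+w_j+1}$. So the number of equations is
\[ \sum_{i\le j}(t-w_i-w_j-1)_+=\sum_{i\le j}(w_i+w_j-t-1)_+ , \]
where we used the symmetry $w\mapsto t-w$. Generating $\widehat F$ over $S$ is an open condition. Therefore, looking near $\Lambda^\flat$, we get
\begin{align*}
\dim Z&\ \ge\ \#\{i<j:w_i+w_j>t\}-\sum_i(2w_i-t-1)_+\\
&\ =\ \left(r^2q(q-1)-\tfrac12rq\right)-\tfrac12rq(q-2)\ =\ \tfrac12rq(q-1)(2r-1).
\end{align*}
Subtracting $\delta\dim G=\frac12q(2q-1)r(r-1)$ leaves $\frac12rq(q-r)$, as required.
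\end{proof}

\begin{remark}
In (a), the twist $F(\frac q2\Delta)$ is an ordinary orthogonal bundle, and it descends to $C$. So every sheaf in the family agrees with an orthogonal bundle away from the singular point. Thus the orthogonal statement fails even for sheaves which satisfy the conclusion of Lemma \ref{modify}.
\end{remark}

\end{document}
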